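\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\tr}{tr}

\title[A shift of parameters and the Haar functional]
{A shift of parameters and the Haar functional on the quantum $SU(2)$ group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Koornwinder says that the distribution of the spherical element
$\rho_{\tau,\sigma}$ under the Haar functional of the quantum $SU(2)$ group is
an Askey-Wilson measure. We give a short proof for all real $\sigma$ and
$\tau$, including the discrete masses and the determination of the spectrum.
Up to the same additive constant, $2\rho_{\tau,\sigma}$ and
$2\rho_{\tau+1,\sigma+1}$ are products $XY$ and $YX$. The moments of positive
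order of these two products are proportional, and this determines them.
The proof needs neither the classification of corepresentations nor spectral
analysis, and the only infinite series that is summed is the geometric series.
\end{abstract}

\maketitle

\section{Introduction}

On the group $SU(2)$ the squared modulus of a matrix entry is uniformly
distributed with respect to the Haar measure, whichever orthonormal bases are
used for the rows and the columns. On Woronowicz's quantum $SU(2)$ group the
choice of bases matters. One obtains a two-parameter family of self-adjoint
elements $\rho_{\tau,\sigma}$, and Koornwinder \cite[Thm.~5.3]{Ko} found that
their distributions under the Haar functional are Askey-Wilson measures.

We know of two methods of proof. Koornwinder determines the spherical elements
in every irreducible corepresentation and computes the radial part of the
Casimir operator. This identifies the spherical elements as Askey-Wilson
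polynomials, whose orthogonality relations are then matched with Schur's.
The analogue for the dynamical quantum group, due to Koelink and Rosengren
\cite[\S7]{KR}, also rests on corepresentation theory. The second method is
that of Koelink and Verding \cite[Thm.~6.1]{KV}; see also \cite{K3}. Using a
basis built from $q$-Charlier polynomials, they write $\rho_{\tau,\sigma}$ as a
direct sum of two Jacobi matrices for Al-Salam--Chihara polynomials. They then
need the Poisson kernel of these polynomials as an ${}_8\varphi_7$-series, its
continuation to the mass points, and Bailey's formula for a sum of two such
series.

Our aim is to show that none of this is necessary. We compare
$\rho_{\tau,\sigma}$ with $\rho_{\tau+1,\sigma+1}$ and find that their
distributions, suitably scaled, differ by a single point mass. Together with
an evident symmetry in $\sigma$, this gives the value of the Haar functional
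on every Chebyshev polynomial in $\rho_{\tau,\sigma}$. One application of the
residue theorem shows that the Askey-Wilson measure gives the same values.
The only results we quote are Woronowicz's basic facts listed in \S2. In
particular, the Askey-Wilson polynomials and the evaluation of the
Askey-Wilson integral are not used. In contrast to \cite{KV} we do use the
invariance of the Haar functional, at one place.

Several ingredients come from earlier work. The factorisation in
Lemma~\ref{fact} is Koelink's \cite[Prop.~3.3]{K2}, and passing from $XY$ to
$YX$ is the classical commutation method, cf.\ \cite{De}. The operators
$L_\lambda$ in the proof of Lemma~\ref{key} are a form of Koornwinder's
twisted primitive elements. The way in which their parameter changes in a
product is familiar from the theory of generalised matrix elements
\cite{NM}, \cite{K1}, and Stokman \cite{St} has explained it in terms of
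dynamical quantum groups. Integrating the weight by residues goes back to
Askey and Wilson \cite[\S2]{AW}. We prove what we need of all this. The step
that we have not found in the literature is Lemma~\ref{key}, with its use to
determine the moments.

In \S2 we fix the notation for the quantum group, and in \S3 we integrate the
Chebyshev polynomials against the Askey-Wilson measure. Koornwinder's theorem
is stated and proved in \S4. In \S5, on which that proof does not depend, we
recover the other two formulas for the Haar functional treated in \cite{KV}.

Throughout, $0<q<1$ and $Q=q^2$. As in \cite{GR} we write
\[
(a;Q)_k=\prod_{j=0}^{k-1}(1-aQ^j),\qquad
(a_1,\dots,a_m;Q)_k=(a_1;Q)_k\cdots(a_m;Q)_k,
\]
where $k=\infty$ is allowed. The Chebyshev polynomials of the second kind are
given by
\[
U_{n-1}\Bigl(\frac{z+z^{-1}}2\Bigr)=\frac{z^n-z^{-n}}{z-z^{-1}},\qquad n\ge1 .
\]

\section{The quantum $SU(2)$ group}

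We need the following facts from Woronowicz \cite{W1}, \cite{W2}; the
conventions are those of \cite[\S2]{KV}. Let $A_q(SU(2))$ be the universal
unital $C^*$-algebra with generators $\alpha,\gamma$ and relations
\begin{gather*}
\alpha\gamma=q\gamma\alpha,\qquad \alpha\gamma^*=q\gamma^*\alpha,\qquad
\gamma\gamma^*=\gamma^*\gamma,\\
\alpha^*\alpha+\gamma^*\gamma=1=\alpha\alpha^*+q^2\gamma\gamma^* .
\end{gather*}
It is convenient to put
\[
u=\begin{pmatrix}A&B\\ C&D\end{pmatrix}
=\begin{pmatrix}\alpha&iq^{1/2}\gamma^*\\ iq^{1/2}\gamma&\alpha^*\end{pmatrix}.
\]
The entries of $u$ generate a dense subalgebra $\mathcal P$, with defining
relations
\begin{equation}\label{rel}
\begin{gathered}
AB=qBA,\quad AC=qCA,\quad BD=qDB,\quad CD=qDC,\\
BC=CB,\qquad AD=1+qBC,\qquad DA=1+q^{-1}BC .
\end{gathered}
\end{equation}
The comultiplication is the homomorphism with
$\Delta(u_{ij})=\sum_k u_{ik}\otimes u_{kj}$. The Haar functional $h$ is the
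state satisfying
\begin{equation}\label{inv}
(h\otimes \mathrm{id})\Delta(f)=h(f)1=(\mathrm{id}\otimes h)\Delta(f).
\end{equation}
The representations $\pi_\phi$, $\phi\in\mathbb R/2\pi\mathbb Z$, on
$\ell^2(\mathbb Z_+)$ given by
\[
\pi_\phi(\alpha)e_n=\sqrt{1-q^{2n}}\,e_{n-1},\qquad
\pi_\phi(\gamma)e_n=e^{i\phi}q^ne_n
\]
separate the elements of $A_q(SU(2))$. With the trace class operator
$Ke_n=q^{2n}e_n$ one has \cite[App.~A.1]{W2}
\begin{equation}\label{trace}
h(f)=\frac{1-q^2}{2\pi}\int_0^{2\pi}\tr\bigl(K\pi_\phi(f)\bigr)\,d\phi .
\end{equation}

Three well-known properties of $h$ can be read off from \eqref{trace}. First,
$h$ is faithful, because $h(f^*f)=0$ forces $\pi_\phi(f)e_n=0$ for all $n$ and
$\phi$. Secondly, $h$ is invariant under the automorphism $\omega$ that fixes
$A,D$ and interchanges $B,C$, because $\pi_\phi\circ\omega=\pi_{-\phi}$.
Thirdly, $K$ commutes with $\pi_\phi(\gamma)$ and
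$\pi_\phi(\alpha)K=q^2K\pi_\phi(\alpha)$, so cyclicity of the trace gives
\begin{equation}\label{mod}
\begin{aligned}
h(fA)&=q^2h(Af), &\qquad h(fB)&=h(Bf),\\
h(fC)&=h(Cf), & h(fD)&=q^{-2}h(Df).
\end{aligned}
\end{equation}

\section{Moments of the Askey-Wilson measure}

In this section the parameters satisfy
\begin{equation}\label{par}
a,b<0<c,d,\qquad ab=cd=Q .
\end{equation}
Let $\Gamma=\{aQ^k,bQ^k,cQ^k,dQ^k: k\ge0\}$. The normalised Askey-Wilson
measure $dm=dm(\,\cdot\,;a,b,c,d|Q)$ is defined by
\[
\int p\,dm=\frac1{2\pi h_0}\int_0^\pi p(\cos\theta)\,w(e^{i\theta})\,d\theta
+\frac1{h_0}\sum_{\zeta\in\Gamma,\ |\zeta|>1}
p\Bigl(\frac{\zeta+\zeta^{-1}}2\Bigr)w_\zeta ,
\]
see \cite[\S2]{AW} and \cite[\S6]{KV}. Here
\begin{align*}
h_0&=\frac{(abcd;Q)_\infty}{(Q,ab,ac,ad,bc,bd,cd;Q)_\infty},\\
w(z)&=\frac{(z^2,z^{-2};Q)_\infty}{(az,a/z,bz,b/z,cz,c/z,dz,d/z;Q)_\infty}.
\end{align*}
For $\zeta=aQ^k$ the weight is
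\begin{align*}
w_\zeta&=R_a\,\frac{1-a^2Q^{2k}}{1-a^2}\,
\frac{(a^2,ab,ac,ad;Q)_k}{(Q,aQ/b,aQ/c,aQ/d;Q)_k}\Bigl(\frac Q{abcd}\Bigr)^k,\\
R_a&=\frac{(a^{-2};Q)_\infty}{(Q,ab,b/a,ac,c/a,ad,d/a;Q)_\infty},
\end{align*}
and the other weights are obtained by permuting the parameters.

\begin{proposition}\label{AWmom}
If \eqref{par} holds, then for all $n\ge1$
\[
\int U_{n-1}\,dm=\frac{1-Q}{1-Q^n}\,\frac{a^n+b^n-c^n-d^n}{a+b-c-d}.
\]
\end{proposition}

\begin{proof}
Put $r=(1-Q)/(a+b-c-d)$. For real $\zeta$ let $r_\zeta=r$ if $\zeta<0$, and
$r_\zeta=-r$ if $\zeta>0$. By \eqref{par} we have
$h_0^{-1}=(1-Q)(Q,Q,ac,ad,bc,bd;Q)_\infty$. Since $Q/a^2=b/a$, $Qc/a=bc$ and
$Qd/a=bd$, the infinite products in $R_a/h_0$ cancel:
\begin{equation}\label{Ra}
\frac{R_a}{h_0}=\frac{(1-Q)(1-a^{-2})}{(1-c/a)(1-d/a)}=r_a\,(a-a^{-1}).
\end{equation}
The same calculation applies to $b,c,d$. In $w_\zeta$ the finite products
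cancel as well, and what remains is
\begin{equation}\label{mass}
w_\zeta/h_0=r_\zeta\,(\zeta-\zeta^{-1}).
\end{equation}

Let $\vartheta(z)=(z,Q/z;Q)_\infty$, so that
$\vartheta(Qz)=-z^{-1}\vartheta(z)$, and put
\[
F(z)=\frac{w(z)}{h_0\,(z-z^{-1})}
=\frac{\vartheta(z^2)}
{h_0\,z\,\vartheta(az)\vartheta(bz)\vartheta(cz)\vartheta(dz)} .
\]
The first expression gives $F(1/z)=-F(z)$. The second gives $F(Qz)=F(z)$,
because $abcd=Q^2$.

Suppose first that $a^2,c^2\notin Q^{\mathbb Z}$. Then the poles of $F$ in
$\mathbb C\setminus\{0\}$ are simple and lie off the unit circle. They form
the set $\{a,b,c,d\}Q^{\mathbb Z}$, which is the disjoint union of $\Gamma$
and $\Gamma^{-1}$. The residue of $w(z)/z$ at $z=a$ is $R_a$, and similarly at
$b,c,d$. By \eqref{Ra} and periodicity, $F(z)/z$ therefore has residue
$r_\zeta$ at every pole $\zeta$. Hence
\begin{align*}
\frac1{2\pi h_0}\int_0^\pi U_{n-1}(\cos\theta)\,w(e^{i\theta})\,d\theta
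&=\frac1{2\pi i}\oint_{|z|=1}z^nF(z)\,\frac{dz}z\\
&=\sum_{\zeta\in\Gamma,\ |\zeta|<1}r_\zeta\zeta^n
+\sum_{\zeta\in\Gamma,\ |\zeta|>1}r_\zeta\zeta^{-n}.
\end{align*}
The first equality uses $F(1/z)=-F(z)$. For the second, move the contour to
$|z|=Q^j$, where the integral is $O(Q^{jn})$, and let $j\to\infty$. By
\eqref{mass} the mass points contribute $r_\zeta(\zeta^n-\zeta^{-n})$ for each
$\zeta\in\Gamma$ with $|\zeta|>1$. The total is
\[
\int U_{n-1}\,dm=\sum_{\zeta\in\Gamma}r_\zeta\zeta^n
=r\,\frac{a^n+b^n-c^n-d^n}{1-Q^n}.
\]

The excluded values of $a,c$ follow by continuity. The discrete part is
continuous because \eqref{mass} vanishes at $\zeta=\pm1$. For the integral we
use dominated convergence, so we must bound $w$ on $|z|=1$, locally uniformly
in the parameters. By \eqref{par}, at most one of the numbers $aQ^k,bQ^k$
$(k\ge0)$ equals $-1$, and at most one of $cQ^k,dQ^k$ equals $1$. For nearby
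parameters the corresponding factors in the denominator of $w$ are controlled
by the factor $|1+z|^2|1-z|^2$ of the numerator, since
$|1\pm z|\le2|1\pm vz|$ for $v\ge0$ and $|z|=1$. The rest of the denominator
stays away from zero.
\end{proof}

\begin{remark}
Coefficients of this form also occur in the theta function kernel by which
Brown and Ismail \cite[\S2]{BI} invert the Askey-Wilson divided difference
operator.
\end{remark}

\section{The Haar functional on spherical elements}

For $\sigma,\tau\in\mathbb R$, Koornwinder's spherical element is the
self-adjoint element
\begin{multline*}
\rho_{\tau,\sigma}=\tfrac12\Bigl(\alpha^2+(\alpha^*)^2+q\gamma^2+q(\gamma^*)^2
+iq(q^{-\sigma}-q^\sigma)(\alpha^*\gamma-\gamma^*\alpha)\\
-iq(q^{-\tau}-q^\tau)(\gamma\alpha-\alpha^*\gamma^*)
-q(q^{-\sigma}-q^\sigma)(q^{-\tau}-q^\tau)\gamma^*\gamma\Bigr).
\end{multline*}

\begin{theorem}[{\cite[Thm.~5.3]{Ko}, \cite[Thm.~6.1]{KV}}]\label{main}
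Let $a=-q^{\sigma+\tau+1}$, $b=-q^{-\sigma-\tau+1}$, $c=q^{\sigma-\tau+1}$
and $d=q^{-\sigma+\tau+1}$. The spectrum of $\rho_{\tau,\sigma}$ is the
support of $dm(\,\cdot\,;a,b,c,d|q^2)$, and every continuous function $p$ on
this set satisfies
\[
h\bigl(p(\rho_{\tau,\sigma})\bigr)=\int_{\mathbb R}p(x)\,dm(x;a,b,c,d|q^2).
\]
\end{theorem}

We use the variables $s=q^\sigma$, $t=q^\tau$ and write $\rho(s,t)$ for
$\rho_{\tau,\sigma}$. Thus
\[
a=-qst,\qquad b=-q/(st),\qquad c=qs/t,\qquad d=qt/s
\]
and
\begin{multline}\label{rho}
2\rho(s,t)=A^2-B^2-C^2+D^2+q^{1/2}(s-s^{-1})(BA-DC)\\
+q^{1/2}(t-t^{-1})(CA-DB)+(s-s^{-1})(t-t^{-1})BC .
\end{multline}
These formulas make sense for all non-zero real $s,t$, and we allow such
values. Put $\xi=q^{1/2}s$, $\eta=q^{1/2}t$ and
\[
X=A+\xi B+\eta C+\xi\eta D,\qquad
Y=A-\xi^{-1}B-\eta^{-1}C+(\xi\eta)^{-1}D .
\]
The substitution $(\xi,\eta)\mapsto(-1/\xi,-1/\eta)$ interchanges $X$ and $Y$.

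\begin{lemma}\label{fact}
$XY=2\rho(s,t)-a-a^{-1}$ and $YX=2\rho(qs,qt)-a-a^{-1}$.
\end{lemma}

\begin{proof}
Multiplying out and using \eqref{rel}, we get
\begin{multline*}
XY=A^2-B^2-C^2+D^2+\Bigl(\xi-\frac q\xi\Bigr)(BA-DC)
+\Bigl(\eta-\frac q\eta\Bigr)(CA-DB)\\
+\frac1q\Bigl(\xi-\frac q\xi\Bigr)\Bigl(\eta-\frac q\eta\Bigr)BC
+\xi\eta+\frac1{\xi\eta}.
\end{multline*}
Since $\xi-q/\xi=q^{1/2}(s-s^{-1})$ and $\xi\eta=-a$, this is the first
identity. The substitution above turns $\xi-q/\xi$ into
$q\xi-1/\xi=q^{1/2}(qs-(qs)^{-1})$, and likewise for $\eta$. This gives the
second.
\end{proof}

If $h$ were a trace, $XY$ and $YX$ would have the same moments. The next lemma
shows that, in positive order, they differ by a factor which does not depend
on the order. Put
\[
N(s,t)=(s+s^{-1})(t+t^{-1})=-q^{-1}(a+b-c-d).
\]

\begin{lemma}\label{key}
$N(s,t)\,h\bigl((XY)^n\bigr)=N(qs,qt)\,h\bigl((YX)^n\bigr)$ for all $n\ge1$.
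\end{lemma}

\begin{proof}
Let $W=X(YX)^{n-1}$. We express both $h(WY)$ and $h(YW)$ in terms of $h(AW)$.

We begin with an infinitesimal form of \eqref{inv}. The matrices
\begin{alignat*}{2}
\Theta(A)&=\begin{pmatrix}q&0\\0&1\end{pmatrix},&\qquad
\Theta(B)&=\begin{pmatrix}0&1-q^2\\0&0\end{pmatrix},\\
\Theta(C)&=\begin{pmatrix}0&q^{-1}-q\\0&0\end{pmatrix},&
\Theta(D)&=\begin{pmatrix}q^{-1}&0\\0&1\end{pmatrix}
\end{alignat*}
satisfy \eqref{rel}, so they define a representation $\Theta$ of $\mathcal P$.
The homomorphism $(\mathrm{id}\otimes\Theta)\Delta\colon\mathcal P\to
M_2(\mathcal P)$ has the form
$f\mapsto\left(\begin{smallmatrix}\kappa(f)&\partial(f)\\0&f\end{smallmatrix}\right)$,
where, entry by entry,
\[
\kappa(u)=\begin{pmatrix}qA&q^{-1}B\\ qC&q^{-1}D\end{pmatrix},\qquad
\partial(u)=(q^{-1}-q)\begin{pmatrix}B&qA\\ D&qC\end{pmatrix}.
\]
So $\kappa$ is multiplicative and
$\partial(fg)=\partial(f)g+\kappa(f)\partial(g)$, while \eqref{inv} gives
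$h\circ\kappa=h$ and $h\circ\partial=0$. For any scalar $\lambda$ the operator
$L_\lambda=\partial+\lambda\kappa$ therefore satisfies
\begin{equation}\label{L}
L_\lambda(fg)=\partial(f)g+\kappa(f)L_\lambda(g),\qquad
h\circ L_\lambda=\lambda h .
\end{equation}

Now take $\lambda=q\xi-1/\xi$ and $\mu=\xi-q/\xi$. Then
\[
L_\lambda(A+\xi B)=\bigl(q\lambda+(1-q^2)\xi\bigr)A
+\bigl(q^{-1}-q+q^{-1}\lambda\xi\bigr)B=\mu(A+\xi B),
\]
and the same holds for $C+\xi D$. So $L_\lambda X=\mu X$. Since
$\xi\mapsto-1/\xi$ interchanges $\lambda$ and $\mu$, also $L_\mu Y=\lambda Y$.
By \eqref{L} it follows that, for all $f\in\mathcal P$,
\[
L_\lambda(fX)=L_\mu(f)X,\qquad L_\mu(fY)=L_\lambda(f)Y .
\]
Using these two rules alternately we get $L_\lambda(fW)=L_\mu(f)W$, and
applying $h$ gives
\[
h\bigl((L_\mu f-\lambda f)\,W\bigr)=0 .
\]
We have $L_\mu A-\lambda A=(q^{-1}-q)(B+q\xi^{-1}A)$, and likewise with $C,D$
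in place of $A,B$. This proves the first two of the identities
\[
h(BW)=-\frac q\xi\,h(AW),\quad
h(DW)=-\frac q\xi\,h(CW),\quad
h(CW)=-\frac q\eta\,h(AW).
\]
The third follows from the first, because $\omega$ preserves $h$ and its
effect on $W$ is to interchange $\xi$ and $\eta$.

Finally we expand $Y$, using \eqref{mod} in the second line:
\begin{align*}
h(YW)&=\Bigl(1+\frac q{\xi^2}+\frac q{\eta^2}+\frac{q^2}{\xi^2\eta^2}\Bigr)h(AW)
=\frac{N(s,t)}{st}\,h(AW),\\
h(WY)&=\Bigl(q^2+\frac q{\xi^2}+\frac q{\eta^2}+\frac1{\xi^2\eta^2}\Bigr)h(AW)
=\frac{N(qs,qt)}{st}\,h(AW).
\end{align*}
As $YW=(YX)^n$ and $WY=(XY)^n$, the lemma follows.
\end{proof}

\begin{proposition}\label{hmom}
For all $n\ge1$,
\begin{equation}\label{cheb}
h\bigl(U_{n-1}(\rho(s,t))\bigr)
=\frac{1-q^2}{1-q^{2n}}\,\frac{a^n+b^n-c^n-d^n}{a+b-c-d}.
\end{equation}
\end{proposition}

\begin{proof}
Every polynomial $p$ satisfies
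\begin{multline}\label{shift}
N(qs,qt)\,h\bigl(p(\rho(qs,qt))\bigr)-N(s,t)\,h\bigl(p(\rho(s,t))\bigr)\\
=(q^{-1}-q)(a-a^{-1})\,p\Bigl(\frac{a+a^{-1}}2\Bigr).
\end{multline}
Indeed, for $p(x)=(2x-a-a^{-1})^k$ with $k\ge1$ both sides vanish, by
Lemmas~\ref{fact} and~\ref{key}. For $p=1$ both sides equal
$(q^2-1)st+(q^{-2}-1)/(st)$.

Formula \eqref{cheb} says that the Laurent polynomial
\[
E(s,t)=N(s,t)\,h\bigl(U_{n-1}(\rho(s,t))\bigr)
+(q^{-1}-q)\,\frac{a^n+b^n-c^n-d^n}{1-q^{2n}}
\]
is zero. Replace $(s,t)$ by $(qs,qt)$. By \eqref{shift} the first term
increases by $(q^{-1}-q)(a^n-a^{-n})$. The second term decreases by the same
amount, because $(a,b,c,d)=(a,q^2/a,c,d)$ becomes $(q^2a,1/a,c,d)$. So
$E(qs,qt)=E(s,t)$, and $E$ contains only monomials $(s/t)^j$.

Next replace $s$ by $-1/s$. This leaves \eqref{rho} unchanged, changes the
sign of $N$, and interchanges $a$ with $d$ and $b$ with $c$. So
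$E(s,t)=-E(-1/s,t)$, and the right hand side contains only monomials
$(st)^{-j}$. Hence $E$ is a constant which equals its own negative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The state $p\mapsto h(p(\rho_{\tau,\sigma}))$ is given by a probability
measure on the spectrum of $\rho_{\tau,\sigma}$. Since $h$ is faithful, its
support is the whole spectrum. The parameters satisfy \eqref{par}, so by
Propositions~\ref{AWmom} and~\ref{hmom} this measure agrees with $dm$ on all
polynomials. Both measures have compact support, and so they are equal.
\end{proof}

\section{The Haar functional on special spherical and cocentral elements}

Two further distributions are computed in \cite{KV}. As above, it suffices to
find their moments.

The first is that of the element
\[
\rho_{\tau,\infty}=iq^\tau(\alpha^*\gamma-\gamma^*\alpha)
-(1-q^{2\tau})\gamma^*\gamma
=\lim_{\sigma\to\infty}2\varepsilon\rho_{\tau,\sigma},\qquad
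\varepsilon=q^{\sigma+\tau-1}.
\]
Multiply \eqref{cheb} by $\varepsilon^{n-1}$ and let $\sigma\to\infty$. The
leading term of $U_{n-1}(x)$ is $(2x)^{n-1}$, and
$\varepsilon(a,b,c,d)\to(0,-1,0,q^{2\tau})$. Hence
\[
h(\rho_{\tau,\infty}^{\,n-1})
=\frac{1-q^2}{1-q^{2n}}\,\frac{q^{2n\tau}-(-1)^n}{1+q^{2\tau}} .
\]
Expanding $1/(1-q^{2n})$, we obtain the formula of Koornwinder and of Noumi
and Mimachi, see \cite[Thm.~5.1]{KV}: for continuous $p$,
\[
h\bigl(p(\rho_{\tau,\infty})\bigr)=\frac{1-q^2}{1+q^{2\tau}}
\sum_{k=0}^\infty q^{2k}\bigl(p(-q^{2k})+q^{2\tau}p(q^{2\tau+2k})\bigr).
\]

The second is that of $\alpha+\alpha^*$. Here we compute the trace of a
commutator, in the manner of Helton and Howe \cite{HH}. The operators
$V=\pi_\phi(\alpha)$ and $J=V+V^*$ do not depend on $\phi$, and
$[V,J]=(1-q^2)K$. So $[V,J^{n+1}]=(1-q^2)\sum_{j=0}^nJ^jKJ^{n-j}$. The sum of
the diagonal entries of this commutator telescopes, and \eqref{trace} gives
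\[
(n+1)\,h\bigl((\alpha+\alpha^*)^n\bigr)=\tr[V,J^{n+1}]
=\lim_{k\to\infty}\sqrt{1-q^{2k+2}}\,\langle J^{n+1}e_k,e_{k+1}\rangle .
\]
The non-zero entries of $J$ tend to $1$, so the limit counts the walks from
$0$ to $1$ with $n+1$ steps $\pm1$. Thus the odd moments vanish, and the
moment of order $2m$ is the Catalan number $\frac1{2m+1}\binom{2m+1}m$. These
are the moments of the semicircle law on $[-2,2]$, and we obtain Woronowicz's
formula, see \cite[Thm.~4.1]{KV}: for continuous $p$,
\[
h\bigl(p((\alpha+\alpha^*)/2)\bigr)=\frac2\pi\int_{-1}^1p(x)\sqrt{1-x^2}\,dx .
\]

\end{document}
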